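\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\renewcommand{\SS}{{\mathcal S}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\W}{{\mathfrak W}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\git}{/\!\!/}
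\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{Milnor fibers over singular spherical varieties and Borel orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the monodromy zeta function of a non-degenerate function on an affine spherical variety, normal or not, by integrals over the faces of a Newton polyhedron. When the group is a torus, this is the extension of Varchenko's formula due to Matsui and Takeuchi. We also treat complete intersections and invariant constructible sheaves.
\end{abstract}

\section{Introduction}\label{sec:1}

Varchenko's theorem \cite{Varchenko} recovers the monodromy zeta function of a non-degenerate polynomial on $\CC^n$ from the volumes of the faces of its Newton polyhedron (see also \cite{Kushnirenko} and \cite{Oka}). Matsui and Takeuchi \cite[Theorem 1.1]{M-T} showed that $\CC^n$ may be replaced by any affine toric variety. Later works refine the conclusion to motivic Milnor fibers, Hodge numbers and Jordan normal forms (see \cite{E-T}, \cite{Saito}, \cite{Stapledon}, \cite{Steenbrink} and the survey \cite{Takeuchi}), but their ambient spaces remain toric. This leaves out generic, symmetric and skew-symmetric determinantal varieties, cones over flag varieties, and reductive monoids with zero. All these varieties are spherical. In this paper we extend the theorem of \cite{M-T} to all affine spherical varieties with a fixed point. We assume neither that the variety is normal nor that the function is convenient or has an isolated singularity.

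Let $G$ be a connected complex reductive group, $B=TU$ a Borel subgroup, $M$ the character lattice of the maximal torus $T$, and $\W$ the Weyl group. Let $X$ be an irreducible affine $G$-variety with a dense $B$-orbit and a $G$-fixed point $0$. Then
\[
\CC[X]=\bigoplus_{\lambda\in\SS}V_\lambda
\]
for a finitely generated semigroup $\SS\subset M$, where $V_\lambda$ is irreducible with highest weight vector $s_\lambda$ of weight $\lambda$. Let $K\subset M_\RR$ be the cone generated by $\SS$. To a non-zero $f\in\CC[X]$ with $f(0)=0$ we attach a Newton polyhedron $\Gamma_+(f)\subset K$ and a Newton boundary $\Gamma(f)$, which is a union of compact faces of $\Gamma_+(f)$ (Definition \ref{dfn:newton}).

The group $B$ has finitely many orbits in $X$. For such an orbit $Z$, let $M(Z)\subset M$ be the lattice of weights of the $B$-eigenfunctions on $Z$, and let $\rk Z$ be its rank. The weights $\lambda\in \SS$ with $s_\lambda|_Z\neq0$ generate a face $\Delta(Z)\subset M(Z)_\RR$ of $K$. We call $Z$ \emph{essential} if $\dim\Delta(Z)=\rk Z$. These data depend only on $X$.

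Let $\PP(f)$ be the set of pairs $(Z,\gamma)$, where $Z$ is essential and $\gamma\subset\Gamma(f)\cap\Delta(Z)$ is a non-empty face of $\Gamma_+(f)$ of dimension $\rk Z-1$. Thus $\gamma$ is a facet of $\Gamma_+(f)\cap\Delta(Z)$. Let $u=u(Z,\gamma)\in M(Z)^*$ be its primitive inner normal and $d(Z,\gamma)>0$ the value of $u$ on $\gamma$. We normalize the Lebesgue measure $d\lambda$ on $\gamma$ so that $M(Z)\cap u^\perp$ has covolume one. Finally, consider the polynomial
\begin{equation}\label{eq:psi}
\Psi(\lambda)=\prod_{\alpha>0}(1+\partial_\alpha)\ \prod_{\alpha>0}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}
\end{equation}
on $M_\RR$. Here $\alpha$ runs over the positive roots, $\rho$ is half their sum, and $\partial_\alpha$ is the derivative along $\alpha$. Let $\Psi_j$ be its homogeneous part of degree $j$, let $\W_\gamma\subset\W$ be the pointwise stabilizer of $\gamma$, and set
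\begin{equation}\label{eq:e}
e(Z,\gamma)=\frac1{|\W_\gamma|}\sum_{j\ge0}(-1)^{\dim\gamma+j}(\dim\gamma+j)!\int_\gamma\Psi_j(\lambda)\,d\lambda .
\end{equation}
As in \cite{M-T}, $\zeta_{f,0}(t)=\prod_j\det(\id-t\Phi_j)^{(-1)^j}$, where $\Phi_j$ is the monodromy on the $j$-th cohomology of the Milnor fiber $F_0$ of $f$ at $0$.

\begin{theorem}\label{thm:main}
If $f$ is non-degenerate (Definition \ref{dfn:nd}), then
\[
\zeta_{f,0}(t)=\prod_{(Z,\gamma)\in\PP(f)}\bigl(1-t^{d(Z,\gamma)}\bigr)^{e(Z,\gamma)} .
\]
\end{theorem}

The numbers $d(Z,\gamma)$ are integers. The exponents are rational, and the powers are taken in $1+t\CC[[t]]$. The sum of the exponents with a given $d$ is an integer.

A generic function with prescribed support is non-degenerate. For $G=T$ every orbit is essential, $\Psi=1$, and $e(Z,\gamma)=(-1)^{\dim\gamma}{\rm Vol}_\ZZ(\gamma)$, so we recover \cite[Theorem 1.1]{M-T}. For other groups the formula contains terms with no toric counterpart, which come from $B$-orbits that are not open in their $G$-orbits. It gives information even on affine space: Example \ref{exa} treats a function on $\CC^6$ to which Varchenko's theorem does not apply in any coordinate system.

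The proof begins as in \cite{A'Campo} and \cite{M-T}. We split $X$ into $G$-orbits and resolve their closures. The problem is then to compute the Euler characteristics attached to the exceptional divisors, together with their multiplicities. Global polytope formulas for non-abelian groups were found by Kazarnovskii \cite{Kazarnovskii} and Brion \cite{Brion} for intersection numbers, by Kiritchenko \cite{Kir-1}, \cite{Kir-2} for Euler characteristics of complete intersections in reductive groups, and by Kaveh and Khovanskii \cite{K-K} for arithmetic genera. The differential operator in \eqref{eq:psi} is taken from \cite{Kir-2}. As a tool we need a formula of this kind on each exceptional divisor (Proposition \ref{prp:global}), and we include a proof. The central step is Proposition \ref{prp:key}, which eliminates the resolution. It matches the contributing $B$-orbits of the exceptional divisors with the pairs $(Z,\gamma)$, and identifies multiplicities with lattice distances.

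The same step extends the other two theorems of \cite{M-T}, on complete intersections (Theorem \ref{thm:ci}) and on invariant sheaves (Theorem \ref{thm:sheaf}). We compute zeta functions only; the Hodge-theoretic refinements quoted above are not extended here.

\section{Preliminary notions and results}\label{sec:2}

For a constructible complex $\F$, we denote by $\zeta_{f,x}(\F)$ the zeta function of the monodromy on the stalk at $x$ of the nearby cycle $\psi_f(\F)$, with the conventions of \cite[Definition 2.8]{M-T}. It is multiplicative in distinguished triangles, and $\zeta_{f,0}(\CC_X)=\zeta_{f,0}$.

\begin{proposition}[{\cite[Propositions 2.9, 5.2 and 5.3]{M-T}}]\label{prp:nearby}\
\begin{enumerate}
\item If $\varpi$ is proper, $\zeta_{f,x}(R\varpi_*\F)$ is the multiplicative Euler integral of the function $y\mapsto\zeta_{f\circ\varpi,y}(\F)$ over $\varpi^{-1}(x)$.
\item Let $\F$ be the extension by zero to $\CC^n$ of a local system on $(\CC^*)^p\times\CC^{n-p}$, and let $h=y_1^{m_1}\cdots y_p^{m_p}$ be non-constant. If $p\ge2$, then $\zeta_{h,0}(\F)=1$. If $p=1$, then $\zeta_{h,0}(\F)=\det(\id-t^{m_1}A)$, where $A$ is the monodromy around $y_1=0$.
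\end{enumerate}
\end{proposition}

Let $c_*$ be MacPherson's Chern class transformation \cite{MacPherson}. For a constructible function $\varphi$ and a line bundle $\L$ on a projective variety $Y$, set
\[
\langle\varphi,\L\rangle=\int_Y e^{c_1(\L)}\cap c_*(\varphi).
\]
We use three known properties.
\begin{itemize}
\item[(a)] For a morphism $p$ of projective varieties, $\langle p_*\varphi,\L\rangle=\langle\varphi,p^*\L\rangle$. Here $p_*$ is Euler integration along the fibers \cite{MacPherson}.
\item[(b)] If $Y$ is smooth and $D$ is a simple normal crossing divisor, then $c_*(\one_{Y\setminus D})=c(T_Y(-\log D))\cap[Y]$ \cite{Aluffi}.
\item[(c)] Let $\tau\colon\mathcal Y\to\CC$ be projective with fibers $Y_t$, and let $\varphi$ and $\L$ be given on $\mathcal Y$. For $y\in Y_0$, let $\psi\varphi(y)$ be the Euler integral of $\varphi$ over the Milnor fiber of $\tau$ at $y$. Then $\langle\varphi|_{Y_t},\L\rangle=\langle\psi\varphi,\L\rangle$ for small $t\ne0$ \cite{Verdier}.
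\end{itemize}

We call an irreducible $G$-variety \emph{spherical} if it has a dense $B$-orbit; normality is not required. It then has finitely many $B$-orbits (see \cite{Timashev} for this and other standard facts). For a $B$-orbit $Z$ we have $Z/U=\Spec\CC[M(Z)]$, and $Z\to Z/U$ is a fiber bundle whose fibers are affine spaces. We also use the local structure theorem.

\begin{proposition}[{\cite{B-L-V}, \cite[\S4]{Timashev}}]\label{prp:lst}
Let $s$ be a $B$-eigensection of a $G$-linearized line bundle on a $G$-variety $Y$, and set $Y_s=\{s\ne0\}$. Let $Q=Q_uL$, with $L\supset T$, be the parabolic subgroup stabilizing $\CC s$. Then there is a closed $L$-stable subvariety $\Sigma\subset Y_s$ such that the action gives an isomorphism $Q_u\times\Sigma\simeq Y_s$.
\end{proposition}

The next lemma is a special case of a theorem of Luna \cite{Luna}.

\begin{lemma}\label{lem:luna}
Let a connected reductive group $L_1$ with maximal torus $S$ act on an affine variety $\Sigma$. Then the points of $\Sigma^S$ have closed $L_1$-orbits, and $\Sigma^S\to\Sigma\git L_1$ is finite.
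\end{lemma}

\begin{proof}
Embed $\Sigma$ in an $L_1$-module $V$. The orbit of $v\in V^S$ under a Borel subgroup containing $S$ is an orbit of a unipotent group, so it is closed. As the flag variety is complete, $L_1v$ is closed. Hence the zero fiber of the homogeneous map $V^S\to V\git L_1$ is $\{0\}$, and this map is finite.
\end{proof}

Now let $Y$ be a projective spherical variety with a $G$-linearized line bundle $\L$. Let $R=\bigoplus_nR_n$ be the algebra generated by a $G$-stable base point free subspace $R_1\subset H^0(Y,\L)$. Let $\wh\SS$ be the finitely generated semigroup of pairs $(\lambda,n)$ such that $R_n$ contains a $B$-eigenvector of weight $\lambda$. It generates the cone over $P\times\{1\}$ for a rational polytope $P$.

For a $B$-orbit $Z\subset Y$, the eigenvectors that do not vanish on $Z$ are those lying over a face $P(Z)$ of $P$, possibly empty. This face is parallel to a subspace of $M(Z)_\RR$. We call $Z$ \emph{essential} (for $R$) if $P(Z)\neq\emptyset$ and $\dim P(Z)=\rk Z$.

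\begin{proposition}\label{prp:global}
For any union $A\subset Y$ of $G$-orbits we have
\[
\langle\one_A,\L\rangle=\sum_{Z\subset A\ \text{\rm essential}}\frac1{|\W_{P(Z)}|}\int_{P(Z)}\Psi(\lambda)\,d\lambda ,
\]
where $d\lambda$ is normalized by the lattice $M(Z)$.
\end{proposition}

\begin{proof}
If we replace $R$ by $\bigoplus_nR_{mn}$, both sides become polynomials in $m$. So we may make this replacement with $m$ sufficiently divisible.

\smallskip\noindent\emph{Step 1: degeneration.}
As a $G\times\CC^*$-module, $R=\bigoplus_{\mu\in\wh\SS}V_\mu$. Choose highest weight vectors with $s_\mu s_\nu=s_{\mu+\nu}$. Let $h$ be the sum of the positive coroots. Following Popov \cite{Popov}, consider the finitely generated algebra
\[
\mathcal R=\bigoplus_{\mu\in\wh\SS}\ \bigoplus_{a\ge h(\mu)}V_\mu\tau^a\subset R[\tau].
\]
We may assume that it is generated over $\CC[\tau]$ in degree $n=1$. The family $\tau\colon\Proj\mathcal R\to\CC$ carries the line bundle $\OO(1)$, which we again denote by $\L$. Over $\CC^*$ it is the trivial family with fiber $\Proj R$. Let $\varphi$ be the direct image of $\one_A$ on $\Proj R$, extended constantly over $\CC^*$. By (a) and (c),
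\begin{equation}\label{eq:spec}
\langle\one_A,\L\rangle=\langle\psi\varphi,\L\rangle ,
\end{equation}
and $\psi\varphi$ is a $G$-invariant function on the special fiber $Y_0$.

The product in $\mathcal R/\tau\mathcal R=\bigoplus V_\mu$ is the Cartan product. By \cite{V-P}, the $G$-orbits $O_F$ of $Y_0$ are indexed by the non-empty faces $F$ of $P$, as follows. Let $\wh\SS_F$ be the part of $\wh\SS$ over $F$, let $\wh M_F$ be the group it generates, and set $M_F=\wh M_F\cap(M\times\{0\})$. Let $T_F\subset Y_0$ be the locus where the only non-vanishing weight vectors in the modules $V_\mu$ are the $s_\mu$ with $\mu\in\wh\SS_F$. It is a $T$-orbit with character lattice $M_F$, and $O_F=G\times^{Q_F^-}T_F$. Here $Q_F^-$ is the parabolic subgroup with Weyl group $\W_F$ containing the opposite Borel subgroup $B^-$. Since $\mathcal R$ is generated in degree one, $\wh M_F$ projects onto $\ZZ$.

\smallskip\noindent\emph{Step 2: the orbits $O_F$.}
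Let $X_F$ be a smooth projective toric variety resolving $\overline{T_F}$, and consider $p\colon G\times^{B^-}X_F\to G/B^-$. Its source maps to $Y_0$, and the fibers of $G\times^{B^-}T_F\to O_F$ have Euler characteristic $|\W_F|$. The relative logarithmic tangent bundle of $p$ is trivial. So (a) and (b) give
\[
|\W_F|\,\langle\one_{O_F},\L\rangle=\int_{G/B^-}c(T_{G/B^-})\,p_*e^{c_1(\L)} .
\]
Let $\L_\lambda$ be the line bundle on $G/B^-$ attached to $\lambda$ by the Borel--Weil theorem. We have $Rp_*\L^n=\bigoplus\L_\lambda$, the sum being over $\lambda\in nF$ with $(\lambda,n)\in\wh M_F$. Apply the Grothendieck--Riemann--Roch theorem and take the leading term in $n$ in each cohomological degree. This gives $p_*e^{c_1(\L)}=\int_Fe^{c_1(\L_\lambda)}d_F\lambda$, where $d_F\lambda$ is normalized by $M_F$.

Now $\int e^{c_1(\L_\lambda)}=\prod_{\alpha>0}\langle\lambda,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle$, and the Chern roots of $G/B^-$ are the $c_1(\L_\alpha)$ with $\alpha>0$. Multiplication of the integrand by $c_1(\L_\alpha)$ amounts to applying $\partial_\alpha$. Therefore
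\begin{equation}\label{eq:horo}
\langle\one_{O_F},\L\rangle=\frac1{|\W_F|}\int_F\Psi(\lambda)\,d_F\lambda .
\end{equation}

\smallskip\noindent\emph{Step 3: the value of $\psi\varphi$ on $O_F$.}
Pull $\varphi$ back to the affine cone $\Spec\mathcal R$. The functions $s_\mu\tau^{h(\mu)}$, $\mu\in\wh\SS_F$, map an open subset of this cone to the torus $\Spec\CC[\wh M_F]$, equivariantly for $T\times\CC^*$. This map is therefore locally a product, compatibly with $\tau$ and $\varphi$. So we may compute $\psi\varphi$ on its fiber $\mathcal N$ over $1$, at the point $y_0\in\mathcal N$ lying over $T_F$.

Take an integral linear form $\ell\ge0$ on $\wh\SS$ that vanishes exactly on $\wh\SS_F$. For a vector $v\in V_\mu$ of $T\times\CC^*$-weight $\beta$, give $v\tau^a$ the degree $b(a-h(\beta))+\ell(\beta)$, where $b$ is a large integer. Among finitely many generators $\tau$ and $v\tau^{h(\mu)}$ of $\mathcal R$, those with $v=s_\mu$, $\mu\in\wh\SS_F$, have degree zero, and all others have positive degree. The resulting $\CC^*$-action preserves $\varphi$ and contracts $\mathcal N$ to $y_0$, and $\tau$ is homogeneous of positive degree. Hence the Milnor fiber at $y_0$ may be replaced by the global fiber $\mathcal N\cap\{\tau=1\}$. It follows that $\psi\varphi(O_F)$ is the Euler characteristic of the set of non-zero vectors of $\L^{-1}|_A$ at which $s_\mu=1$ for all $\mu\in\wh\SS_F$.

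A $B$-orbit $Z\subset A$ contributes to this set only if $F\subset P(Z)$. The non-zero vectors over $Z$ form a $B\times\CC^*$-orbit, whose lattice $\wh M(Z)$ is an extension of $\ZZ$ by $M(Z)$. So the contribution of $Z$ is a bundle of affine spaces over ${\rm Hom}(\wh M(Z)/\wh M_F,\CC^*)$. Its Euler characteristic is zero unless $\rk Z=\dim F$. In that case $Z$ is essential, $P(Z)=F$, and the Euler characteristic is $[M(Z):M_F]$. Since $[M(Z):M_F]\,d_F\lambda$ is the measure normalized by $M(Z)$, the proposition follows from \eqref{eq:spec} and \eqref{eq:horo}.
\end{proof}

\section{Milnor fibers over singular spherical varieties}\label{sec:3}

Let $X$, $\SS$ and $K$ be as in Section \ref{sec:1}, and let $\m$ be the ideal of $0$. Let $\mathcal C\subset M_\RR$ be the cone generated by the weights $\lambda+\mu-\nu$ with $V_\nu\subset V_\lambda V_\mu$. It is a rational polyhedral cone \cite{A-B}, spanned by the spherical roots of $X$. It is $\{0\}$ if $G=T$.

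\begin{definition}\label{dfn:newton}
For a non-zero $G$-stable ideal $I\subset\m$ we set
\begin{gather*}
\tl\Gamma(I)=\conv\{\lambda\mid V_\lambda\subset I\}+K-\mathcal C,\qquad \Gamma_+(I)=\tl\Gamma(I)\cap K,\\
\Gamma(I)=\{\lambda\in\Gamma_+(I)\mid \lambda-\mu\notin\tl\Gamma(I)\ \text{for all}\ \mu\in K\setminus\{0\}\}.
\end{gather*}
For a non-zero $f=\sum f_\lambda\in\m$ with $f_\lambda\in V_\lambda$, set $\supp f=\{\lambda\mid f_\lambda\ne0\}$. Let $I_f$ be the ideal generated by the $V_\lambda$ with $\lambda\in\supp f$. We call $\Gamma_+(f)=\Gamma_+(I_f)$ the Newton polyhedron of $f$, and $\Gamma(f)=\Gamma(I_f)$ its Newton boundary.
\end{definition}

Since $\CC[X]$ is multiplicity free, the definition of $\mathcal C$ gives
\[
\tl\Gamma(I_f)=\conv(\supp f)+K-\mathcal C,\qquad \tl\Gamma(I_1I_2)=\tl\Gamma(I_1)+\tl\Gamma(I_2).
\]
We define $\PP(I)$ in the same way as $\PP(f)$. Let $\pi\colon X'\to X$ be the blow-up of $I$, and set $\L=I\OO_{X'}$. Each element of $I^n$ defines a section of $\L^n$, which we mark with a tilde.

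\begin{definition}\label{dfn:nd}
Take $I=I_f$. We say that $f$ is non-degenerate if, on every $G$-orbit in $\pi^{-1}(0)$, the zero scheme of $\tl f$ is a smooth reduced hypersurface, possibly empty.
\end{definition}

There are finitely many such orbits. So by Bertini's theorem a generic $f$ with given support is non-degenerate. For $G=T$, the boundary $\Gamma(f)$ is the union of all compact faces $\gamma$. These faces index the orbits in $\pi^{-1}(0)$, and $\tl f$ restricts to the face polynomials $f_\gamma$. Thus Definition \ref{dfn:nd} becomes \cite[Definition 3.2]{M-T}.

The semigroup $\SS(I)=\{(\lambda,n)\mid n\ge0,\ V_\lambda\subset I^n\}$ is finitely generated, as it describes the $U$-invariants of the Rees algebra of $I$.

\begin{lemma}\label{lem:newton}\
\begin{enumerate}
\item The cone generated by $\SS(I)$ meets $M_\RR\times\{1\}$ in $\Gamma_+(I)\times\{1\}$.
\item Let $(\lambda,n)\in\SS(I)$ with $n>0$. The section $\tl s_\lambda$ of $\L^n$ is non-zero at some point of $\pi^{-1}(0)$ if and only if $\lambda/n\in\Gamma(I)$.
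\item $\Gamma(I)$ is a union of compact faces of $\Gamma_+(I)$. On each of them some linear form attains its minimum over $\Gamma_+(I)$, and this minimum is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X''\to X'$ be the normalized blow-up of $\m I$. Let $v$ run over the valuations given by the components of the divisor of $\m I$ on $X''$. Each $v$ is $G$-invariant, hence constant on $V_\lambda\setminus\{0\}$. So $u_v(\lambda)=v(s_\lambda)$ extends to a linear form. This form is $\ge0$ on $K$ and $\le0$ on $\mathcal C$, and its minimum on $\tl\Gamma(I)$ is $v(I)$. The preimage of $0$ in $X''$ is a union of such components. For these we have $v(I)>0$ and $u_v>0$ on $K\setminus\{0\}$. In particular, $K$ is strongly convex.

(i) If $(\lambda,n)\in\SS(I)$ and $n>0$, then $\lambda\in\tl\Gamma(I^n)=n\tl\Gamma(I)$. Conversely, let $\lambda\in\Gamma_+(I)$ be rational, and take $n>0$ with $n\lambda\in\SS$. Then $v(s_{n\lambda})\ge nv(I)$ for all $v$, so $s_{n\lambda}$ is integral over $I^n$. Hence there is $c$ with $s_{n\lambda}^{\,j+c}\in I^{nj}$ for all $j$. Letting $j\to\infty$, we see that $(\lambda,1)$ lies in the cone.

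(ii) The section is non-zero somewhere on $\pi^{-1}(0)$ if and only if $u_v(\lambda)=nv(I)$ for some $v$ over $0$. This equality implies $\lambda/n\in\Gamma(I)$. If instead the section vanishes on $\pi^{-1}(0)=\Proj\bigoplus_jI^j/\m I^j$, then $s_\lambda^j\in\m I^{nj}$ for some $j$. So $j\lambda\in\tl\Gamma(\m)+nj\tl\Gamma(I)$. Since $\tl\Gamma(\m)\subset(K\setminus\{0\})-\mathcal C$, we get $\lambda/n\notin\Gamma(I)$.

(iii) Whether a point of $\Gamma_+(I)$ lies in $\Gamma(I)$ depends only on the tangent cone of $\tl\Gamma(I)$ at that point. So it can be tested at a rational point of the same open face. By (i) and the proof of (ii), $\Gamma(I)$ is the union of the compact faces $\Gamma_+(I)\cap\{u_v=v(I)\}$ for $v$ over $0$.
\end{proof}

By (iii), a face $\gamma\subset\Gamma(I)$ spans a linear space of dimension $\dim\gamma+1$, and $d(Z,\gamma)>0$ for all $(Z,\gamma)\in\PP(I)$. We will obtain Theorem \ref{thm:main} as the case $k=1$ of Theorem \ref{thm:ci} below. Taking degrees in it gives a formula of Kushnirenko type.

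\begin{corollary}
If $f$ is non-degenerate, then
\[
\chi(F_0)=\sum_{(Z,\gamma)\in\PP(f)}d(Z,\gamma)\,e(Z,\gamma).
\]
\end{corollary}

\begin{remark}
The completed local ring of $X$ at $0$ is $\prod_\lambda V_\lambda$. So a holomorphic germ $f$ at $0$ has a support and an ideal $I_f$, and $f\in I_f\OO^{\rm an}_{X,0}$. The proofs below use $f$ only through the section $\tl f$ near the fiber over $0$. They therefore apply to holomorphic germs as well.
\end{remark}

\begin{example}\label{exa}
Let $G=GL_n$ act on the space $X$ of symmetric $n\times n$ matrices. Then $\SS$ is generated by the weights $2(\varepsilon_1+\dots+\varepsilon_j)$ of the leading principal minors, and $\mathcal C$ is spanned by the simple roots. The $B$-orbits are represented by the symmetric partial permutation matrices \cite{Szechtman}. The lattice $M(Z)$ has the basis $\varepsilon_i+\varepsilon_j$, where $(i,j)$ runs over the non-zero entries with $i\le j$. Counting non-zero leading minors, we see that the essential orbits are those of the block diagonal matrices with blocks $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, followed by zeros.

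Take $n=3$ and $f=\det+g$, where $g\in V_{(2q,0,0)}$ is generic of degree $q\ge3$. Then $\Gamma(f)$ is the triangle with vertices $a=(2,2,2)$, $b=(2q,0,0)$ and $c=(q,q,0)$. With $x=\lambda_1-\lambda_2$ and $y=\lambda_2-\lambda_3$ we have
\[
\Psi=6+6(x+y)+(x^2+4xy+y^2)+\tfrac12xy(x+y).
\]
Set $N=4q^2-6q+3$ and $\delta=\gcd(2,q-1)$. The six pairs $(Z,\gamma)$ are as follows.
\[
\begin{array}{c|c|c|c}
\text{block sizes}&\gamma&d(Z,\gamma)&e(Z,\gamma)\\ \hline
1&b&q&N\\
2&c&q&q^2-3q+3\\
1,1&bc&q&3q(q-1)^3\\
1,1,1&abc&q&-3q(q-1)^3\\
2,1&ac&q&-(q^2-3q+3)\\
1,2&ab&2q/\delta&-\delta N
\end{array}
\]
Hence $\zeta_{f,0}(t)=(1+(-t)^q)^{-N}$. For $q=3$ this is $(1-t^3)^{-21}$, the known value for the cone over a smooth cubic fourfold.

For $q\ge4$ the lowest order term of $f$ is the determinant. Its singular locus is irreducible and spans $\CC^6$, so it meets the open torus of every linear coordinate system. Thus $f$ is degenerate in the classical sense in all local coordinates.
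\end{example}

We turn to complete intersections. Let $f_1,\dots,f_k\in\m$ be non-zero, and set
\[
I_j=I_{f_j},\qquad W=\{f_1=\dots=f_{k-1}=0\},\qquad g=f_k|_W .
\]
For a $G$-orbit $O$ with $f_k|_O\not\equiv0$, set $J=J(O)=\{j\mid f_j|_O\not\equiv0\}$. Let $X_O$ be the blow-up of $\overline O$ along $\prod_{j\in J}I_j$. For $j\in J$, the function $f_j$ defines a section $\tl f_j$ of the line bundle $\L_j=I_j\OO_{X_O}$.

\begin{definition}\label{dfn:ndci}
We say that $(f_1,\dots,f_k)$ is non-degenerate if, for each such $O$, both $(\tl f_j)_{j\in J\setminus\{k\}}$ and $(\tl f_j)_{j\in J}$ are transversal to the zero section on every $G$-orbit of $X_O$ over $0$.
\end{definition}

This again holds for generic functions with given supports. For $k=1$ it follows from Definition \ref{dfn:nd}, because $X_O\subset X'$. For $a\in\ZZ_{>0}^J$ set $I^a=\prod_{j\in J}I_j^{a_j}$, so that $\tl\Gamma(I^a)$ is the Minkowski sum $\sum a_j\tl\Gamma(I_j)$. With an indeterminate $x$, define
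\[
\Theta_O(a;x)=\sum_{(Z,\gamma)\in\PP(I^a),\ Z\subset O}\Bigl(\frac1{|\W_\gamma|}\int_\gamma\Psi(\lambda)\,d\lambda\Bigr)x^{d(Z,\gamma)} .
\]

\begin{theorem}\label{thm:ci}\
\begin{enumerate}
\item There are unique polynomials $\Theta_{O,m}(a)$, indexed by $m\in\ZZ_{>0}^J$ and almost all zero, such that for all $a\in\ZZ_{>0}^J$
\[
\Theta_O(a;x)=\sum_m\Theta_{O,m}(a)\,x^{\langle m,a\rangle}.
\]
\item Write $\partial_j=\partial/\partial a_j$, and set
\[
\mathcal D=\frac1{1+\partial_k}\prod_{j\in J\setminus\{k\}}\frac{\partial_j}{1+\partial_j},\qquad K_{O,m}=(\mathcal D\,\Theta_{O,m})(0).
\]
If $(f_1,\dots,f_k)$ is non-degenerate, then the $K_{O,m}$ are integers and
\[
\zeta_{g,0}(t)=\prod_{O\,:\,f_k|_O\not\equiv0}\ \prod_m\,(1-t^{m_k})^{K_{O,m}} .
\]
\end{enumerate}
\end{theorem}

For $G=T$, the $\Theta_{O,m}$ are sums of volumes of Minkowski combinations of faces. Their derivatives at $0$ are the mixed volumes of \cite[Theorem 3.12]{M-T}.

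For $k=1$, passing from $I_f$ to $I_f^a$ dilates every face by $a$. This multiplies $\int_\gamma\Psi_j\,d\lambda$ by $a^{\dim\gamma+j}$. Since $(1+\partial)^{-1}a^n$ has the value $(-1)^nn!$ at $0$, the number $K_{O,m}$ is the sum of the $e(Z,\gamma)$ with $Z\subset O$ and $d(Z,\gamma)=m$. An orbit on which $f$ vanishes contains no $Z$ with $(Z,\gamma)\in\PP(f)$, by Lemma \ref{lem:newton}(i). Thus Theorem \ref{thm:ci} implies Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:ci}}\label{sec:4}

By multiplicativity, $\zeta_{g,0}=\prod_O\zeta_{f_k,0}(\CC_{O\cap W})$. The orbits on which $f_k$ vanishes contribute $1$. Fix any other orbit $O$.

By equivariant resolution of singularities, there is a projective birational $G$-morphism $\tl X\to X_O$ such that $\tl X$ is smooth, $\m\OO_{\tl X}$ is invertible, and $D=\tl X\setminus O$ is a simple normal crossing divisor. Let $\varpi\colon\tl X\to X$ be the induced map. Then $\varpi^{-1}(0)$ is a union of components $E_i$ of $D$, and each $E_i$ is a projective spherical variety. Let $E_i^\circ\subset E_i$ be the complement of the other components of $D$. Set
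\[
m_{ij}=\ord_{E_i}I_j>0,\qquad m_i=(m_{ij})_{j\in J},\qquad
\Theta_i(a)=\Bigl\langle\one_{E_i^\circ},\bigotimes_{j\in J}\L_j^{a_j}\Bigr\rangle .
\]
Each $\Theta_i$ is a polynomial in $a$.

\begin{lemma}\label{lem:acampo}
If $(f_1,\dots,f_k)$ is non-degenerate, then the numbers $(\mathcal D\Theta_i)(0)$ are integers and
\[
\zeta_{f_k,0}(\CC_{O\cap W})=\prod_i(1-t^{m_{ik}})^{(\mathcal D\Theta_i)(0)} .
\]
\end{lemma}

\begin{proof}
Let $\tl W\subset\tl X$ be the common zero set of the $\tl f_j$ with $j\in J\setminus\{k\}$. Then $\tl W\cap O=W\cap O$. Orbits of $\tl X$ map submersively onto orbits of $X_O$, and the strata of $D$ are unions of orbits. So near $\varpi^{-1}(0)$, the variety $\tl W$ is smooth and $D\cup\{\tl f_k=0\}$ cuts out a normal crossing divisor on it. In suitable local coordinates on $\tl W$, the function $f_k$ is a monomial.

Nearby cycles do not change if we extend by zero across $\{\tl f_k=0\}$. By Proposition \ref{prp:nearby}(ii), the local zeta function on $\varpi^{-1}(0)$ is therefore $1-t^{m_{ik}}$ on $E_i^\circ\cap\tl W\setminus\{\tl f_k=0\}$, and $1$ at all other points. Put $\ell_j=c_1(\L_j)$. By (b) and the adjunction formula, the Euler characteristic of this set is
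\[
\int_{E_i}\frac1{1+\ell_k}\prod_{j\in J\setminus\{k\}}\frac{\ell_j}{1+\ell_j}\cap c_*(\one_{E_i^\circ})=(\mathcal D\Theta_i)(0).
\]
Now apply Proposition \ref{prp:nearby}(i).
\end{proof}

Fix $a\in\ZZ_{>0}^J$ and set $I=I^a$. Since $I\OO_{\tl X}=\bigotimes\L_j^{a_j}$ is invertible, $\tl X$ maps properly to the blow-up $X'$ of $I$. On each $E_i$ we use the terminology of Proposition \ref{prp:global} for this line bundle, with $R$ the image of $\bigoplus_nI^n$.

\begin{proposition}\label{prp:key}
There is a bijection $(Z,\gamma)\mapsto Z'$ from $\{(Z,\gamma)\in\PP(I)\mid Z\subset O\}$ onto the set of essential $B$-orbits in $\bigsqcup_iE_i^\circ$ with the following properties. If $Z'\subset E_i^\circ$ and $u=u(Z,\gamma)$, then
\[
P(Z')=\gamma,\qquad M(Z')=M(Z)\cap u^\perp,\qquad \ord_{E_i}I=d(Z,\gamma).
\]
Moreover, a small positive loop around $E_i^\circ$ is freely homotopic in $O$ to a loop in $Z$ along which each eigenfunction of weight $\mu$ has winding number $\langle u,\mu\rangle$.
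\end{proposition}

\begin{proof}
By Lemma \ref{lem:newton}, every non-empty $P(Z')$ is a face of $\Gamma_+(I)$ contained in $\Gamma(I)$. So we fix such a face $\gamma$ and construct the part of the bijection that belongs to it.

Let $\LL$ be the linear span of $\gamma$, and let $\LL_0\subset\LL$ be the hyperplane parallel to $\gamma$. Choose $\lambda$ in the relative interior of $\gamma$ and $n>0$ with $(n\lambda,n)\in\SS(I)$. Put $s=s_{n\lambda}$. Let $X'_s\subset X'$ and $\tl X_s\subset\tl X$ be the open sets where the section $\tl s$ does not vanish. On these sets the function $s$ generates $I^n$, and $X'_s$ is affine.

A $B$-orbit $Z\subset O$ lies in $\tl X_s$ if and only if $\gamma\subset\Delta(Z)$. A $B$-orbit $Z'\subset E_i^\circ$ lies in $\tl X_s$ if and only if $\gamma\subset P(Z')$. So we must match the following two sets:
\begin{itemize}
\item[(A)] the $B$-orbits $Z\subset O\cap\tl X_s$ with $M(Z)_\RR=\LL$;
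\item[(B)] the $B$-orbits $Z'\subset\bigsqcup_iE_i^\circ\cap\tl X_s$ with $M(Z')_\RR=\LL_0$.
\end{itemize}
We will match both with certain components of the fixed locus of a torus.

\smallskip\noindent\emph{Step 1: the slice.}
Write $X'_s=Q_u\times\Sigma$ by Proposition \ref{prp:lst}. The roots of $L$ are those orthogonal to $\lambda$. As $\gamma$ lies in the dominant chamber, they are orthogonal to all of $\LL$. Let $S\subset T$ be the connected annihilator of $\LL$. It contains the coroots of $L$. Hence no root of $L$ is trivial on $S$, and $S$ is a maximal torus of the reductive group $L_1=S\cdot[L,L]$.

The algebra $\CC[\Sigma]^{L_1}$ is spanned by the $B$-eigenfunctions on $X'_s$ whose weights lie in $\LL$. The $B$-eigenfunctions on $X'_s$ are the multiples of $s_\mu/s^j$ with $(\mu,nj)\in\SS(I)$. By Lemma \ref{lem:newton}(i), their weights generate the tangent cone of $\Gamma_+(I)$ at $\lambda$. This cone contains $\LL_0$ and $\lambda$. By Lemma \ref{lem:newton}(iii), its intersection with $\LL$ is exactly the half-space $\LL_0+\RR_{\ge0}\lambda$. Therefore $\Sigma\git L_1$ is a toric variety with two $T$-orbits: the open orbit $\{s\ne0\}$, of dimension $\dim\LL$, and the closed orbit $\{s=0\}$.

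We claim that
\begin{equation}\label{eq:over0}
\Sigma^S\cap\{s=0\}\subset\pi^{-1}(0).
\end{equation}
The set $\Sigma\cap\pi^{-1}(0)$ is closed and $L$-stable. It is non-empty by Lemma \ref{lem:newton}(ii), since $\lambda\in\Gamma(I)$. Its image in $\Sigma\git L_1$ is closed and $T$-stable, so it contains the orbit $\{s=0\}$. Hence $\Sigma\cap\pi^{-1}(0)$ contains the unique closed $L_1$-orbit in each fiber over $\{s=0\}$. Points of $\Sigma^S$ have closed $L_1$-orbits by Lemma \ref{lem:luna}, and \eqref{eq:over0} follows.

Let $\tl\Sigma\subset\tl X$ be the preimage of $\Sigma$. Then $\tl X_s=Q_u\times\tl\Sigma$. So $\tl\Sigma$ is smooth and $D\cap\tl\Sigma$ has simple normal crossings. The fixed locus $\tl\Sigma^S$ is smooth, and by Lemma \ref{lem:luna} it is proper over $\Sigma\git L_1$.

\smallskip\noindent\emph{Step 2: $B$-orbits and $T$-orbits.}
Let $Y\subset\tl X_s$ be a $B$-orbit. Then $Y\cap\tl\Sigma$ is an orbit of $B\cap L$, and its quotient by $U\cap L$ is $\Spec\CC[M(Y)]$. It has no $S$-fixed point unless $M(Y)\subset\LL$.

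If $M(Y)\subset\LL$, then $S$ acts on each fiber of this quotient. The fiber is an affine space, so its fixed locus has Euler characteristic one. At a fixed point the tangent weights are roots of $L$, which are non-trivial on $S$. So the fixed points are isolated, and there is exactly one in each fiber. Thus $Y\cap\tl\Sigma^S$ is a single $T$-orbit with character lattice $M(Y)$.

Consequently, the $T$-orbits of $\tl\Sigma^S$ correspond bijectively to the $B$-orbits $Y\subset\tl X_s$ with $M(Y)\subset\LL$. They are finite in number, so the components of $\tl\Sigma^S$ are smooth toric varieties. These components are disjoint and have dimension at most $\dim\LL$.

\smallskip\noindent\emph{Step 3: the components that meet $O$.}
Let $C$ be such a component, $C^\circ\subset O$ its dense $T$-orbit, and $Z=BC^\circ$. As $s\ne0$ on $C^\circ$, this orbit maps onto the open orbit of $\Sigma\git L_1$. Hence $M(Z)_\RR=\LL$, and $Z$ belongs to (A). Conversely, an orbit in (A) gives a $T$-orbit of dimension $\dim\LL$, which is dense in a component. So the components meeting $O$ correspond bijectively to (A).

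The toric morphism $C\to\Sigma\git L_1$ is proper. So the support of the fan of $C$ is the cone dual to $\LL_0+\RR_{\ge0}\lambda$, which is the ray spanned by $u=u(Z,\gamma)$. Therefore $C=C^\circ\sqcup C'$, where the divisor $C'$ is a single $T$-orbit with lattice $M(Z)\cap u^\perp$. An eigenfunction of weight $\mu$ has order $\langle u,\mu\rangle$ along $C'$. In particular $s=0$ on $C'$, and \eqref{eq:over0} gives $C'\subset\varpi^{-1}(0)$.

Let $y\in C'$. Choose local equations for the components of $D\cap\tl\Sigma$ through $y$ that are $S$-eigenfunctions. None of them vanishes identically on $C$, so their weights are trivial. Their differentials thus remain independent on $T_yC=(T_y\tl\Sigma)^S$. Since $D\cap C=C'$ is a smooth divisor, only one component of $D$ passes through $y$, and it is transversal to $C$. Hence $C'\subset E_i^\circ$ for some $i$, and $Z'=BC'$ belongs to (B). By transversality,
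\[
n\ord_{E_i}I=\ord_{E_i}s=\ord_{C'}(s|_C)=\langle u,n\lambda\rangle=n\,d(Z,\gamma).
\]
The boundary of a small disc in $C$ transversal to $C'$ is the required loop. The map $C\mapsto Z'$ is injective by Step 2.

\smallskip\noindent\emph{Step 4: surjectivity.}
Let $Z'\subset E_i^\circ$ belong to (B). By Step 2 there is a point $y\in Z'\cap\tl\Sigma^S$. Near $y$, the $S$-invariant function $s$ generates a positive power of the ideal of $E_i$. Since $S$ is connected, it acts trivially on the normal line of $E_i$ at $y$. So the component $C$ of $\tl\Sigma^S$ through $y$ is transversal to $E_i$. As $D=E_i$ near $y$, the component $C$ meets $O$. By Step 3 we have $y\in C'$, and hence $Z'=BC'$.
\end{proof}

We now finish the proof of Theorem \ref{thm:ci}. Apply Proposition \ref{prp:global} to $E_i^\circ\subset E_i$ and then use Proposition \ref{prp:key}. Since $\ord_{E_i}I^a=\langle m_i,a\rangle$, we obtain
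\[
\Theta_O(a;x)=\sum_i\Theta_i(a)\,x^{\langle m_i,a\rangle}.
\]
So (i) holds with $\Theta_{O,m}=\sum_{m_i=m}\Theta_i$. For uniqueness, note that finitely many distinct $m$ give distinct numbers $\langle m,a\rangle$ for a Zariski dense set of $a\in\ZZ_{>0}^J$. Part (ii) follows from Lemma \ref{lem:acampo}. \qed

\begin{remark}
The essential orbits can be found without listing all $B$-orbits. For a face $\Delta\neq\{0\}$ of $K$, take $\lambda\in\SS$ in its relative interior and write $X_{s_\lambda}=Q_u\times\Sigma$. Define $S$ and $L_1$ from the span of $\Delta$. As in Step 2, the essential orbits with $\Delta(Z)=\Delta$ correspond to the $T$-orbits in $\Sigma^S$.

Now $\Sigma\git L_1$ is a single $T$-orbit. By Lemma \ref{lem:luna}, $\Sigma^S$ lies in the unique closed $L$-orbit $L/H$, and $H^\circ\subset L_1$. So these essential orbits exist if and only if $H$ has rank $\dim S$. In that case $\W_\Delta$ permutes them transitively, because the maximal tori of $H$ are conjugate. As $\W_\Delta$ fixes $\Delta$ pointwise, they all have the same lattice. The product in Theorem \ref{thm:main} may thus be indexed by faces of $K$, as in \cite{M-T}, with one lattice and one multiplicity for each face.
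\end{remark}

\section{Monodromy zeta functions of invariant sheaves}\label{sec:5}

We call a constructible sheaf $\F$ on $X$ \emph{$G$-invariant} if it is locally constant on every $G$-orbit. No equivariant structure is required. For a $B$-orbit $Z$, winding numbers of eigenfunctions identify $\pi_1(Z)$ with $M(Z)^*$. For $(Z,\gamma)\in\PP(f)$, let $A(Z,\gamma)$ be the monodromy of $\F|_Z$ along $u(Z,\gamma)$.

\begin{theorem}\label{thm:sheaf}
If $f$ is non-degenerate and $\F$ is $G$-invariant, then
\[
\zeta_{f,0}(\F)(t)=\prod_{(Z,\gamma)\in\PP(f)}\det\bigl(\id-t^{d(Z,\gamma)}A(Z,\gamma)\bigr)^{e(Z,\gamma)} .
\]
\end{theorem}

\begin{proof}
By multiplicativity, we may assume that $\F$ is the extension by zero of a local system on an orbit $O$ with $f|_O\not\equiv0$. We use the notation of Section \ref{sec:4} with $k=1$ and $I=I_f$. Let $A_i$ be the monodromy of $\F|_O$ around $E_i^\circ$. It is well defined up to conjugacy because $E_i^\circ$ is connected. The proof of Lemma \ref{lem:acampo} gives
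\[
\zeta_{f,0}(\F)(t)=\prod_i\det(\id-t^{m_i}A_i)^{(\mathcal D\Theta_i)(0)} .
\]
Apply Proposition \ref{prp:global} to the powers of $I\OO_{\tl X}$, and then Proposition \ref{prp:key}. This shows that $(\mathcal D\Theta_i)(0)$ is the sum of the $e(Z,\gamma)$ over the pairs with $Z'\subset E_i^\circ$. For these pairs, Proposition \ref{prp:key} also shows that $d(Z,\gamma)=m_i$ and that $A(Z,\gamma)$ is conjugate to $A_i$.
\end{proof}

For $G=T$ this is \cite[Theorem 5.4]{M-T}. By multiplicativity, the theorem also gives the zeta function of any bounded complex with $G$-invariant cohomology sheaves, such as the intersection complex of an orbit closure.

\begin{thebibliography}{99}

\bibitem{A'Campo} N. A'Campo, La fonction z\^eta d'une monodromie, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{A-B} V. Alexeev and M. Brion, Moduli of affine schemes with reductive group action, J. Algebraic Geom. 14 (2005), 83--117.

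\bibitem{Aluffi} P. Aluffi, Differential forms with logarithmic poles and Chern--Schwartz--MacPherson classes of singular varieties, C. R. Acad. Sci. Paris S\'er. I 329 (1999), 619--624.

\bibitem{Brion} M. Brion, Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques, Duke Math. J. 58 (1989), 397--424.

\bibitem{B-L-V} M. Brion, D. Luna and Th. Vust, Espaces homog\`enes sph\'eriques, Invent. Math. 84 (1986), 617--632.

\bibitem{E-T} A. Esterov and K. Takeuchi, Motivic Milnor fibers over complete intersection varieties and their virtual Betti numbers, arXiv:1009.0230.

\bibitem{K-K} K. Kaveh and A. G. Khovanskii, Complete intersections in spherical varieties, Selecta Math. 22 (2016), 2099--2141.

\bibitem{Kazarnovskii} B. Ya. Kazarnovskii, Newton polyhedra and the Bezout formula for matrix-valued functions of finite-dimensional representations, Funct. Anal. Appl. 21 (1987), 319--321.

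\bibitem{Kir-1} V. Kiritchenko, Chern classes of reductive groups and an adjunction formula, Ann. Inst. Fourier 56 (2006), 1225--1256.

\bibitem{Kir-2} V. Kiritchenko, On intersection indices of subvarieties in reductive groups, Mosc. Math. J. 7 (2007), 489--505.

\bibitem{Kushnirenko} A. G. Kushnirenko, Poly\`edres de Newton et nombres de Milnor, Invent. Math. 32 (1976), 1--31.

\bibitem{Luna} D. Luna, Adh\'erences d'orbite et invariants, Invent. Math. 29 (1975), 231--238.

\bibitem{MacPherson} R. MacPherson, Chern classes for singular algebraic varieties, Ann. of Math. 100 (1974), 423--432.

\bibitem{M-T} Y. Matsui and K. Takeuchi, Milnor fibers over singular toric varieties and nearby cycle sheaves, Tohoku Math. J. 63 (2011), 113--136. Numbering follows arXiv:0809.3148.

\bibitem{Oka} M. Oka, Non-degenerate complete intersection singularity, Hermann, Paris, 1997.

\bibitem{Popov} V. L. Popov, Contraction of the actions of reductive algebraic groups, Math. USSR-Sb. 58 (1987), 311--335.

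\bibitem{Saito} T. Saito, Milnor monodromies and mixed Hodge structures for non-isolated hypersurface singularities, arXiv:1710.05307.

\bibitem{Stapledon} A. Stapledon, Formulas for monodromy, Res. Math. Sci. 4 (2017), Paper No. 8.

\bibitem{Steenbrink} J. H. M. Steenbrink, Motivic Milnor fibre for nondegenerate function germs on toric singularities, arXiv:1310.6914.

\bibitem{Szechtman} F. Szechtman, Equivalence and congruence of matrices under the action of standard parabolic subgroups, Electron. J. Linear Algebra 16 (2007), 325--333.

\bibitem{Takeuchi} K. Takeuchi, Geometric monodromies, mixed Hodge numbers of motivic Milnor fibers and Newton polyhedra, arXiv:2308.09418.

\bibitem{Timashev} D. A. Timashev, Homogeneous spaces and equivariant embeddings, Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem{Varchenko} A. N. Varchenko, Zeta-function of monodromy and Newton's diagram, Invent. Math. 37 (1976), 253--262.

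\bibitem{Verdier} J.-L. Verdier, Sp\'ecialisation des classes de Chern, Ast\'erisque 82--83 (1981), 149--159.

\bibitem{V-P} E. B. Vinberg and V. L. Popov, On a class of quasihomogeneous affine varieties, Math. USSR-Izv. 6 (1972), 743--758.

\end{thebibliography}

\end{document}
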